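\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hur}{\mathcal{H}}
\newcommand{\Gbar}{\bar G}
\newcommand{\gtilde}{\tilde g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Automorphisms of surfaces of Hessian type]{Ten curves and the automorphisms of Enriques and Coble surfaces of Hessian type}
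\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Dolgachev showed that the Enriques or Coble surface attached to the cubic surface with pentahedral parameters $(1,1,1,1,t)$, $t\neq0,1$, has automorphism group $(\Z/2)^{*4}\rtimes\frakS_4$. They also showed that for $t=\frac1{16}$, in characteristic~$0$, this group acts faithfully on a rational curve, through the symmetries and facet reflections of a regular tetrahedron. We give a short proof. Generators for the group are found by computing one intersection number in two ways, with no use of elliptic fibrations, Vinberg's criterion or cusps. The same computation gives generators for all values of the five parameters.
\end{abstract}

\maketitle

\section{Introduction}

Write $\UC(4)$ for the free product of four groups of order~$2$, and put $G=\UC(4)\rtimes\frakS_4$, with $\frakS_4$ permuting the factors. This group governs the quartic surfaces
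\begin{equation}\label{EqH}
H:\qquad \sum_{a=0}^4y_a=\sum_{a=0}^4\frac1{\lambda_ay_a}=0
\end{equation}
with $(\lambda_0,\dots,\lambda_4)=(1,1,1,1,t)$, $t\ne0$, in the following sense. Let $S_t$ be the quotient of the minimal resolution of $H$ by the involution $y_a\mapsto1/\lambda_ay_a$. It is an Enriques or a Coble surface. Allcock and Dolgachev \cite{AD} proved these statements about it, over an algebraically closed field $\Bbbk$ of characteristic other than $2$ and~$3$.

\begin{enumerate}
\item $\Aut(S_t)$ is generated by the ten involutions that come from projecting $H$ from the vertices of its pentahedron. It is isomorphic to $G$ if $t\neq1$, and to $\frakS_5$ if $t=1$.
\item In characteristic $0$, the group $\Aut(S_{1/16})$ acts faithfully on the bi-anticanonical curve $C\cong\bbP^1$. Its image $\Gbar$ is the subgroup of $\Or(3)/\{\pm1\}$ generated by the linear parts of the symmetries and facet reflections of a regular tetrahedron.
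\item $\Gbar$ is the automorphism group of the ring of Hurwitz quaternions with $3$ inverted, and is a maximal discrete subgroup of $\PGL_2(\Q_3)$.
\end{enumerate}

Statement (2) bears on a problem of Coble about restricting automorphisms of a rational surface to an invariant curve; see \cite[Sec.~1]{AD}. Our purpose is to give a simpler proof of (1) and (2), which are Theorems \ref{ThmFamily} and~\ref{ThmCurve} below. The arithmetic supplement (3) is Theorem~\ref{ThmArithmetic}. No result of \cite{AD} is assumed.

The hard part is to show that there are no automorphisms besides the evident ones. In \cite{AD} the nef cone is tiled by copies of a Coxeter polytope with twenty facets in hyperbolic $9$-space, whose volume is finite by Vinberg's criterion. The cusps of the polytope are classified and then compared with those of the nef cone, to show that every automorphism respects the tiling. Mukai and Ohashi \cite{MO} had earlier obtained the group $G$ for a different family, also using Vinberg's criterion and a classification of elliptic pencils. For general complex parameters $\lambda_a$, Shimada \cite{Shimada} found generators and relations by Borcherds' method, with a computer. He reports in \cite[Remark~1.3]{Shimada} that Mukai and Ohashi obtained the generators in that case without one. We have not seen their argument.

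Our strategy is to follow a single class. The surface carries ten $(-2)$-curves $U_{ab}$ whose sum $\Delta$ has $\Delta^2=10$, and they are the only $(-2)$-curves of degree at most~$1$ with respect to $\Delta$. Given an automorphism $g$, we compose it with known ones until $g\Delta$ is a nonnegative combination of the $U_{ab}$. Expanding $g\Delta$ then gives $g\Delta\cdot\Delta\leq10$, while expanding $\Delta$ gives $g\Delta\cdot\Delta\geq10$. Equality forces $g$ to permute the ten curves. This is \eqref{EqKey}, the new step of the paper. It is insensitive to the parameters, so it gives generators for every choice of the $\lambda_a$. That generality was left open in \cite[Remark~4.5]{AD}.

The other ingredients are known, and we include proofs of them. The classes $\Delta$ and $\alpha_{ab}$ and the action of the involutions are from \cite{Salem} and \cite{AD}. Lowering the degree of a class by known automorphisms is standard and is used in \cite{AD} and \cite{MO}. The proof in \cite{MO} also ends by following a sum of ten curves. For (2) we differentiate the involutions at a node, and then use the reduction modulo~$3$ that is familiar from the theorem of \'Swierczkowski on chains of tetrahedra \cite{Sw,Stewart}. The tree of $\PGL_2(\Q_3)$, on which \cite{AD} base both (2) and the structure of the group, is needed only for~(3).

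\section{Surfaces of Hessian type}\label{SecSurfaces}

Let $\Bbbk$ be algebraically closed of characteristic $\neq2$, and let $\lambda_0,\dots,\lambda_4$ be any nonzero scalars. Put $\mu_a=1/\lambda_a$ and $z_a=\mu_a/y_a$. In this section and the next two, $a,b,c,d,e$ denote $0,\dots,4$ in some order. Clearing denominators in \eqref{EqH} defines a quartic $H$ in the hyperplane $\bbP^3=\{\sum y_a=0\}$ of $\bbP^4$. Outside characteristic~$3$ it is the Hessian of the cubic $\sum\lambda_ay_a^3=0$. It has the birational involution $\sigma:y\mapsto z$.

Each \emph{face} $y_a=0$ cuts $H$ in four \emph{edges} $L_{ab}=\{y_a=y_b=0\}$, with multiplicity one. The edges meet only at the \emph{vertices} $P_{ab}=\{y_c=y_d=y_e=0\}$.

\begin{lem}\label{LemNodes}
The singular points of $H$ are the ten vertices and the fixed points of $\sigma$ outside the faces. All of them are ordinary nodes.
\end{lem}

\begin{proof}
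The tangent cone at $P_{ab}$ is $\mu_cy_dy_e+\mu_dy_cy_e+\mu_ey_cy_d=0$, which is nondegenerate. Any other point of $H$ on a face is smooth on the section by that face, hence on $H$. A point $y$ outside the faces is singular just when $d\sum z_a=-\sum(z_a/y_a)\,dy_a$ is a multiple of $\sum dy_a$. This says that $z$ is proportional to $y$. The quadratic term of $\sum z_a$ at $y+v$ is then a nonzero multiple of
\begin{equation}\label{EqCone}
\textstyle\sum v_a^2/y_a.
\end{equation}
This form is nondegenerate on $\Bbbk^5$, and $y$ is isotropic with $y^\perp=\{\sum v_a=0\}$. So it is nondegenerate on $y^\perp/y$, the tangent space of $\bbP^3$.
\end{proof}

Thus the minimal resolution $X$ of $H$ is a K3 surface, and birational self-maps of $H$ are automorphisms of $X$. As in \cite{AD}, we call the nodes outside the faces \emph{new}. Let $\ell$ be their number. On $X$ we have the ten disjoint curves $L_{ab}$ and the ten disjoint exceptional curves $E_{ab}$ over the vertices. The curve $L_{ab}$ meets each of $E_{cd},E_{ce},E_{de}$ once, and misses the other seven. The face $y_a=0$ pulls back to
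\begin{equation}\label{EqFace}
\dv(y_a)=\sum_{\{i,j\}\ni a}L_{ij}+\sum_{\{i,j\}\not\ni a}E_{ij}.
\end{equation}

Along $L_{ab}$ only $z_a$ and $z_b$ have poles, so $\sigma$ exchanges $L_{ab}$ with the disjoint curve $E_{ab}$. At a new node the differential of $\sigma$ is $-1$, so the exceptional curve is fixed pointwise. These $\ell$ curves therefore make up the fixed locus of $\sigma$. Hence $S=X/\langle\sigma\rangle$ is smooth, and $f:X\to S$ is branched along a sum $\calC=C_1+\dots+C_\ell$ of disjoint smooth rational curves with $C_i^2=-4$.

\begin{lem}\label{LemCover}
We have $|-2K_S|=\{\calC\}$, and $\Num(S)$ has rank $10+\ell$. Every automorphism of $S$ preserves $\calC$ and lifts to $X$.
\end{lem}

\begin{proof}
Write $f_*\calO_X=\calO_S\oplus\calO_S(-B)$. Then $2B\sim\calC$ and $f^*(K_S+B)\sim K_X\sim0$, so $\calC\sim-2K_S$. The divisor $\calC$ does not move, since its components are disjoint and negative. If $\ell=0$ then $S$ is an Enriques surface, and the rank is $10$. If $\ell>0$ then $|2K_S|$ is empty and $H^1(\calO_S)\subset H^1(\calO_X)=0$. So $S$ is rational by Castelnuovo's criterion, and the rank is $10-K_S^2=10+\ell$. (This is the Coble case.)

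In both cases $H^0(K_S)=0$, so $H^0(K_S+B)=H^0(K_X)\neq0$. As $K_S+B$ is numerically trivial, $B\sim-K_S$. Thus every automorphism preserves the data $(B,\calC)$ that determine the double cover.
\end{proof}

The curves $U_{ab}=f(L_{ab})=f(E_{ab})$ are $(-2)$-curves, that is, smooth rational curves of square $-2$. Two of them meet, once, just when their index pairs are disjoint. So their dual graph is the Petersen graph, whose automorphism group is $\frakS_5$. Set
$$
\Delta=\sum U_{ab},\qquad
\alpha_{ab}=\tfrac12(U_{ac}+U_{ad}+U_{ae}+U_{bc}+U_{bd}+U_{be})-U_{ab}.
$$
Reading off neighbors in the graph gives $\Delta\cdot U_{ab}=-2+3=1$ and
\begin{equation}\label{EqDual}
\begin{gathered}
\alpha_{ab}\cdot U_{ab}=2,\qquad
\alpha_{ab}\cdot U_{ac}=\tfrac12(-2+1+1)=0,\\
\alpha_{ab}\cdot U_{cd}=\tfrac12(1+1)-1=0.
\end{gathered}
\end{equation}
Consequently $\Delta^2=10$, $\Delta\cdot\alpha_{ab}=2$ and $\alpha_{ab}^2=-2$.

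Let $V$ be the orthogonal complement of $C_1,\dots,C_\ell$ in $\Num(S)\otimes\R$. By Lemma~\ref{LemCover} it has dimension $10$ and is preserved by $\Aut(S)$. It contains every $(-2)$-curve $R$, because $R\cdot\calC=-2R\cdot K_S=0$ and $R$ is none of the $C_i$. By \eqref{EqDual}, the $U_{ab}$ and the $\frac12\alpha_{ab}$ are dual bases of $V$:
\begin{equation}\label{EqExpand}
x=\tfrac12\sum(x\cdot\alpha_{ab})\,U_{ab}\qquad\text{for all }x\in V.
\end{equation}

Next we define the involutions. Fix $a,b$ and put
$$
w=y_a/y_b,\qquad u=(y_c:y_d:y_e),\qquad\kappa=\lambda_b/\lambda_a.
$$
The pair $(w,u)$ identifies the complement of the plane $y_a+y_b=0$ in $\bbP^3$ with an open subset of $\bbP^1\times\bbP^2$. The equation of $H$ becomes
$$
(y_c+y_d+y_e)(z_c+z_d+z_e)=(y_a+y_b)(z_a+z_b)=\mu_a+\mu_b+\mu_b(w+\kappa/w).
$$
The left side depends only on $u$. So $H$ is preserved by
\begin{equation}\label{EqInvolution}
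\gtilde_{ab}:(w,u)\mapsto(\kappa/w,u),
\end{equation}
which is the covering involution of the projection $u$ from $P_{ab}$. The involution $\sigma$ acts on the two factors separately, and on the first by $w\mapsto\kappa/w$. Therefore $\gtilde_{ab}$ commutes with $\sigma$, and induces an involution $g_{ab}$ of $S$.

Let $t_{ab}$ be the isometry of $V$ that applies the transposition $(ab)$ to the subscripts of the ten curves. Let $s_{ab}$ be the reflection $x\mapsto x+(x\cdot\alpha_{ab})\alpha_{ab}$.

\begin{lem}\label{LemInvolutions}
If $\lambda_a=\lambda_b$, then $\gtilde_{ab}$ is the transposition of $y_a$ and $y_b$, and $2\alpha_{ab}$ is the class of an effective divisor. If $\lambda_a\neq\lambda_b$, then $g_{ab}$ acts on $V$ as $t_{ab}s_{ab}$, and in particular $g_{ab}\Delta=\Delta+2\alpha_{ab}$.
\end{lem}

\begin{proof}
Since $w(P_{ab})=-1$, the function $w$ is identically $-1$ on $E_{ab}$. Applying $\sigma$, it is identically $-\kappa$ on $L_{ab}$.

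Suppose $\kappa=1$. Then \eqref{EqInvolution} is the transposition, and $w+1$ vanishes on both $E_{ab}$ and $L_{ab}$. By \eqref{EqFace} its polar divisor is $D=\sum_{i\neq a,b}(L_{bi}+E_{ai})$. So $D-E_{ab}-L_{ab}$ is linearly equivalent to an effective divisor. Its image under $f_*$ is $2\alpha_{ab}$.

Suppose $\kappa\neq1$. In our coordinates the edges $L_{ac}$, $L_{bc}$ and $L_{cd}$ are
$$
\{w=0,\ y_c=0\},\qquad\{w=\infty,\ y_c=0\},\qquad\{y_c=y_d=0\}.
$$
So $g_{ab}$ agrees with $t_{ab}$ on the nine curves other than $U_{ab}$. These span $\alpha_{ab}^\perp$, so $g_{ab}$ acts as $t_{ab}$ or $t_{ab}s_{ab}$. In the first case it would preserve the negative curve $U_{ab}$, and $\gtilde_{ab}(L_{ab})$ would be $L_{ab}$ or $E_{ab}$. It is not $L_{ab}$, because $w=-1$ on it. It is not $E_{ab}$, because $u$ maps it onto a line and maps $E_{ab}$ onto a smooth conic.
\end{proof}

\section{The nef cone}\label{SecNef}

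The parameters are still arbitrary. Let $G_0\subset\Aut(S)$ be generated by the $g_{ab}$ with $\lambda_a\neq\lambda_b$. Let $A$ consist of all the $U_{ab}$ and those $\alpha_{ab}$ with $\lambda_a=\lambda_b$. Define
\begin{align*}
P&=\{x\in V\mid x\cdot U_{ab}\geq0\text{ and }x\cdot\alpha_{ab}\geq0\text{ for all }a,b\},\\
Q&=\{x\in V\mid x\cdot g\beta\geq0\text{ for all }g\in G_0,\ \beta\in A\}.
\end{align*}
The interior of $P$ contains $\Delta$. By \eqref{EqExpand}, a class in $P$ is a nonnegative combination of curves that it meets nonnegatively, so it is nef. By Lemma~\ref{LemInvolutions}, $2\beta$ is effective for each $\beta\in A$. Thus
\begin{equation}\label{EqSandwich}
\Delta\in P\subset\Nef_\R(S)\cap V\subset Q.
\end{equation}

\begin{lem}\label{LemDescent}
Every rational class $x\in Q$ has a $G_0$-image in $P$.
\end{lem}

\begin{proof}
The numbers $gx\cdot\Delta$, for $g\in G_0$, are nonnegative and have bounded denominators. So we may assume that $x\cdot\Delta$ is the least of them. If $\lambda_a\neq\lambda_b$, then
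$$
x\cdot\Delta\leq g_{ab}x\cdot\Delta=x\cdot g_{ab}\Delta=x\cdot\Delta+2\,x\cdot\alpha_{ab},
$$
so $x\cdot\alpha_{ab}\geq0$. The other inequalities defining $P$ hold on all of $Q$.
\end{proof}

Only this lemma and \eqref{EqSandwich} are used later. They also yield the description of the nef cone in \cite[Theorem~3.2]{AD}.

\begin{thm}\label{ThmNef}
The cone $\Nef_\R(S)\cap V$ equals $Q$, and is the closure of $\bigcup_{g\in G_0}gP$. Regarded as a polyhedron in the hyperbolic space of $V$, its facets correspond to the $G_0$-images of the members of $A$.
\end{thm}

\begin{proof}
The convex cone $Q$ has interior points, so its rational points are dense in it. The first sentence now follows from \eqref{EqSandwich} and Lemma~\ref{LemDescent}. The classes $2g\beta$ are integral of square $-8$, so their orthogonal hyperplanes are locally finite in hyperbolic space, and every facet lies in one of them. Conversely, let $\beta\in A$. By \eqref{EqDual}, distinct classes among the twenty that define $P$ meet nonnegatively. So the point $\Delta+\frac12(\Delta\cdot\beta)\beta$ of $\beta^\perp$ satisfies the other nineteen inequalities strictly. Hence $\beta^\perp$ contains a facet of $P$, and therefore one of $Q$.
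\end{proof}

\section{Automorphism groups}\label{SecAut}

We first characterize the ten curves in terms of $\Delta$, and find the automorphisms that permute them.

\begin{lem}\label{LemDegree}
Every $(-2)$-curve $R$ other than the $U_{ab}$ has $R\cdot\Delta\geq2$.
\end{lem}

\begin{proof}
The $R\cdot U_{ab}$ are nonnegative integers with sum $R\cdot\Delta$. They are the coordinates of $R\in V$ in the basis formed by the $\frac12\alpha_{ab}$. If their sum were $0$ or $1$, then $R$ would be $0$ or some $\frac12\alpha_{ab}$. These classes have squares $0$ and $-\frac12$.
\end{proof}

Let $\Gamma\subset\frakS_5$ be the stabilizer of the point $(\lambda_0:\dots:\lambda_4)$. The five monomials in the equation of $H$ are linearly independent on $\bbP^3$, as one sees by restricting to the faces. So $\Gamma$ is the group of coordinate permutations that preserve $H$. It commutes with $\sigma$, and acts faithfully on $S$, permuting the subscripts of the $U_{ab}$.

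\begin{lem}\label{LemStabilizer}
An automorphism $g$ of $S$ that permutes the $U_{ab}$ lies in $\Gamma$.
\end{lem}

\begin{proof}
It acts on the Petersen graph by some $\pi\in\frakS_5$. A lift $\gtilde$ to $X$ permutes the twenty curves $L_{ab},E_{ab}$. Their dual graph is connected and bipartite, and $\sigma$ exchanges its two parts. So we may choose the lift to preserve both parts, and it then acts on each by $\pi$. By \eqref{EqFace}, the functions $\gtilde^*(y_{\pi(a)}/y_{\pi(0)})$ and $y_a/y_0$ have the same divisor, so the first is a constant $\gamma_a$ times the second. Summing over $a$ gives $\sum\gamma_ay_a=0$ on $H$. Since $H$ spans $\bbP^3$, the $\gamma_a$ are all equal. Thus $\gtilde$ is a coordinate permutation.
\end{proof}

\begin{thm}\label{ThmGenerators}
For all nonzero $\lambda_0,\dots,\lambda_4$ we have $\Aut(S)=G_0\Gamma$, and this group acts faithfully on $V$.
\end{thm}

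\begin{proof}
Let $g\in\Aut(S)$. The class $g\Delta\in V$ is nef and integral. By Lemma~\ref{LemDescent} we may multiply $g$ on the left by an element of $G_0$ to arrange $g\Delta\in P$. Then \eqref{EqExpand} gives
$$
g\Delta=\sum x_{ab}U_{ab}\qquad\text{with }x_{ab}\geq0.
$$
Put $m_{ab}=g\Delta\cdot U_{ab}=\Delta\cdot g^{-1}U_{ab}$. By Lemma~\ref{LemDegree} we have $m_{ab}\geq1$, with equality only if $g^{-1}U_{ab}$ is one of the ten curves. Now
\begin{equation}\label{EqKey}
10=(g\Delta)^2=\sum x_{ab}m_{ab}\geq\sum x_{ab}=g\Delta\cdot\Delta=\sum m_{ab}\geq10.
\end{equation}
So every $m_{ab}$ is $1$, and $g$ permutes the ten curves. By Lemma~\ref{LemStabilizer} it lies in $\Gamma$.

An automorphism acting trivially on $V$ preserves each $U_{ab}$. By the same lemma it lies in $\Gamma$, and so it is the identity.
\end{proof}

\begin{corollary}\label{CorGenerators}
The ten involutions $g_{ab}$ generate $\Aut(S)$, except possibly when the $\lambda_a$ are proportional to five distinct fifth roots of unity. In that case they generate it together with a cyclic permutation of the coordinates.
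\end{corollary}

\begin{proof}
Each $\pi\in\Gamma$ satisfies $\lambda_{\pi(a)}=\zeta\lambda_a$ for some constant $\zeta$. If $\zeta=1$, then $\pi$ is a product of transpositions $(ab)$ with $\lambda_a=\lambda_b$, and these are among the $g_{ab}$. If $\zeta\neq1$, its order divides the length of every cycle of $\pi$, hence divides $5$. Then $\pi$ is a $5$-cycle, the parameters are as stated, and $\Gamma=\langle\pi\rangle$.
\end{proof}

Now take the parameters $(1,1,1,1,t)$. If $t\neq1$ then $\Gamma=\frakS_4$, and $G_0$ is generated by $g_{04},\dots,g_{34}$. Conjugation by $\frakS_4$ permutes these involutions as it permutes the centers of projection. So Theorem~\ref{ThmGenerators} gives a surjection
\begin{equation}\label{EqPhi}
\varphi_t:G\to\Aut(S_t),
\end{equation}
sending the four generators of $\UC(4)$ to the $g_{a4}$.

\begin{thm}\label{ThmFamily}
For all $t\neq0$, the group $\Aut(S_t)$ is generated by the ten $g_{ab}$. If $t=1$ it is $\frakS_5$. If $t\neq1$ then $\varphi_t$ is an isomorphism.
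\end{thm}

\begin{proof}
The first claim is a case of Corollary~\ref{CorGenerators}. If $t=1$ then $G_0$ is trivial and $\Gamma=\frakS_5$. If $t\neq1$, then by Theorem~\ref{ThmGenerators} the kernel of $\varphi_t$ is the kernel of the action of $G$ on $V$. By Lemma~\ref{LemInvolutions}, the matrices of this action in the basis $U_{ab}$ depend on neither $t$ nor $\Bbbk$. So one example suffices to prove injectivity. Theorem~\ref{ThmCurve}, whose proof does not use the present theorem, provides it.
\end{proof}

\begin{remark}
Sch\"utt observed that the theorem persists in characteristics $2$ and $3$ \cite[Remark~4.6]{AD}. We have allowed characteristic $3$ throughout. In characteristic $2$, a new node would give $\sum\mu_a=0$, which is false for the parameters $(1,1,1,1,t)$. The vertices are still ordinary nodes, so $S_t$ is an Enriques surface with universal cover $X$. This gives Lemma~\ref{LemCover}, and the rest of the proof is unchanged.
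\end{remark}

\section{The tetrahedron and the lattice in $\PGL_2(\Q_3)$}\label{SecTetrahedron}

In this section $\Bbbk$ has characteristic $0$, the parameters are $(1,1,1,1,\frac1{16})$, and $a,b$ range over $0,\dots,3$. The fixed points of $\sigma$ in the torus of $\bbP^4$ are $(\pm1:\pm1:\pm1:\pm1:\pm4)$. Only $p=(1:1:1:1:-4)$ lies in $\bbP^3$, so $\calC$ is a single curve $C$. Take affine coordinates centered at $p$ by writing
$$
y=(1+v_0:\dots:1+v_3:-4),\qquad v\in M\otimes\Bbbk,
$$
where $M=\{v\in\Z^4\mid\sum v_a=0\}$. By \eqref{EqCone}, the exceptional curve over $p$ is the conic $\sum v_a^2=0$ in $\bbP(M\otimes\Bbbk)$. The map $f$ identifies it with $C$. Therefore
$$
\Aut(C)=\Or(M\otimes\Bbbk)/\{\pm1\}.
$$

The faces $y_a=0$ are the planes $v_a=-1$. In the Euclidean space $M\otimes\R$ these planes bound a regular tetrahedron $T$. Its vertex $n_a$ has coordinate $3$ in position $a$ and $-1$ elsewhere, and its symmetry group is $\frakS_4$, permuting the coordinates. The reflection in the facet $v_a=-1$ has linear part
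$$
r_a(v)=v-\tfrac23v_an_a.
$$

\begin{lem}\label{LemDifferential}
The involution $g_{a4}$ acts on $C$ as $r_a$.
\end{lem}

\begin{proof}
Since $y_a+y_4\neq0$ at $p$, we may use \eqref{EqInvolution} near $p$. Here $\kappa=\frac1{16}$ and $w(p)=-\frac14$, so $p$ is fixed. The differential is $+1$ on the plane $dw=0$, which is $v_a=0$. It is $-1$ on the line $du=0$, which is spanned by $n_a$. So it is $r_a$.
\end{proof}

\begin{thm}\label{ThmCurve}
The map $\varphi_{1/16}$ is an isomorphism, and $\Aut(S_{1/16})\to\Aut(C)$ is injective. Its image $\Gbar$ is generated by the images of $\frakS_4$ and $r_0,\dots,r_3$. The group of Euclidean motions generated by the symmetries and facet reflections of $T$ is also a copy of $G$, and taking linear parts modulo $\pm1$ maps it isomorphically to $\Gbar$.
\end{thm}

\begin{proof}
The group $G$ surjects onto $\Aut(S_{1/16})$ by \eqref{EqPhi}, and it clearly surjects onto the group of motions. By Lemma~\ref{LemDifferential}, both surjections lead to the same homomorphism $G\to\Or(M\otimes\Q)/\{\pm1\}$, defined by $\frakS_4$ and the $r_a$. All the claims follow once we show that this homomorphism is injective.

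The map $3r_a$ sends $M$ into itself, and $3r_a(v)\equiv v_an_a$ modulo $3M$. In particular $3r_a(n_b)\equiv-n_a$ when $a\neq b$. Consider a reduced word $r=r_{a_1}\cdots r_{a_m}$ with $m\geq1$, and choose $b\neq a_m$. Then
$$
3^m\,r(n_b)\equiv(-1)^mn_{a_1}\not\equiv0\pmod{3M},
$$
so $r(n_b)\notin M$. Since $\pm\frakS_4$ preserves $M$, we get $r\notin\pm\frakS_4$. Hence the kernel lies in $\frakS_4$. But $\frakS_4$ permutes the four lines $\Q n_a$ faithfully.
\end{proof}

This completes the proof of statements (1) and (2) of the introduction. We finish with the arithmetic description, using the same quaternions and tree as \cite{AD}.

Identify $M\otimes\Q$ with the pure quaternions over $\Q$, by the similarity that takes $n_0,\dots,n_3$ to
$$
q_0=i+j+k,\quad q_1=i-j-k,\quad q_2=-i+j-k,\quad q_3=-i-j+k.
$$
Then $\Or(M\otimes\Q)/\{\pm1\}=\SO(M\otimes\Q)$ is the automorphism group of the rational quaternion algebra. The subgroup $\frakS_4$ of $\Gbar$ becomes the rotation group of the cube with vertices $\pm q_a$. The class of $r_a$ becomes the half-turn $-r_a$ about a diagonal of the cube, which is conjugation by $q_a$.

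Let $\hur$ be the Hurwitz order, spanned by $i,j,k$ and $\frac12(1+i+j+k)$. The rotations of the cube preserve it, and $q_a^2=-3$. So $\Gbar\subset\Aut(\hur[\frac13])$. The standard isomorphism of $\hur\otimes\Z_3$ with the ring of $2\times2$ matrices over $\Z_3$ embeds both groups in $\PGL_2(\Q_3)$.

\begin{thm}\label{ThmArithmetic}
The group $\Gbar$ equals $\Aut(\hur[\frac13])$. It is a cocompact discrete subgroup of $\PGL_2(\Q_3)$, and lies in no larger discrete subgroup.
\end{thm}

\begin{proof}
The homothety classes of lattices in $\Q_3^2$ are the vertices of a $4$-regular tree, with edges given by inclusions of index $3$ \cite[Ch.~II, \S1]{Serre}. The class $o$ of $\Z_3^2$ has the compact open stabilizer $\PGL_2(\Z_3)=\Aut(\hur\otimes\Z_3)$, which contains $\frakS_4$.

Each $q_a$ is an integral matrix of determinant $3$, so $q_ao$ is adjacent to $o$. These four neighbors are distinct. Indeed, if $q_ao=q_bo$ then $q_a^{-1}q_b$, having determinant $1$, lies in $\GL_2(\Z_3)$. But for $a\neq b$ its trace is $-\frac23$. So the paths starting at $o$ correspond bijectively to words $a_1\cdots a_m$, the path of a word being $o,\ q_{a_1}o,\ q_{a_1}q_{a_2}o,\dots$. As the $q_a$ act by involutions, a path backtracks just when two consecutive letters agree. Hence $\UC(4)$ acts simply transitively on the vertices. It follows that $\Gbar$ is discrete and cocompact.

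Let $N\subset\PGL_2(\Q_3)$ be a group containing $\Gbar$, in which the stabilizer of $o$ is finite. In characteristic $0$ the finite subgroups of $\PGL_2$ are cyclic, dihedral, $\frakA_4$, $\frakS_4$ or $\frakA_5$. So this stabilizer, which contains $\frakS_4$, equals it. Since $\Gbar$ is transitive on vertices, $N=\Gbar$. This applies to every discrete $N$. It also applies to $\Aut(\hur[\frac13])$, where the stabilizer preserves the positive definite lattice $\hur[\frac13]\cap(\hur\otimes\Z_3)=\hur$.
\end{proof}

\end{document}
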